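\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\inv}{inv}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}

\begin{document}

\title[The odd--even permanental inequality]{The odd--even permanental inequality for totally nonnegative matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Pan, Skandera and Wang that, for a totally nonnegative matrix, the product of the principal permanents on the odd and the even indices is at most the product of the permanents of any two complementary consecutive diagonal blocks. We determine all index sets that can replace the odd indices. The inequalities come from an explicit injection that decreases the Bruhat order, and they hold coefficientwise for $q$-permanents. As applications, we obtain Schur positivity for Jacobi--Trudi matrices and inequalities with $2^k$ blocks.
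\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A real matrix is totally nonnegative if all of its minors are nonnegative. The inequalities between products of two minors of such matrices have been classified, by Fallat, Gekhtman and Johnson \cite{FGJ} for principal minors and by Skandera \cite{Sk} in general. One consequence is that the odd and the even indices give the largest product of complementary principal minors. Write $[n]=\{1,\dots,n\}$, let $A_I$ be the principal submatrix of an $n\times n$ matrix $A$ on $I\subseteq[n]$, and put $\overline I=[n]\setminus I$. If $O$ and $E$ are the sets of odd and of even elements of $[n]$, then
\[
\det A_I\cdot\det A_{\overline I}\le \det A_O\cdot\det A_E
\]
for every totally nonnegative $A$ and every $I$.

Determinantal inequalities often have permanental counterparts in the opposite direction. A classical example is Lieb's analogue \cite{Lieb} of Fischer's inequality for positive semidefinite matrices. For totally positive matrices, ratios of products of permanents are studied by Skandera and Soskin \cite{SS}. Pan, Skandera and Wang \cite{PSW} asked whether
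\begin{equation}\label{eq:psw}
\per A_O\cdot\per A_E\le \per A_I\cdot\per A_{\overline I}.
\end{equation}
They showed that this fails for general $I$, and they proved it for $I=[h]$ when $A$ belongs to a family of $0$--$1$ matrices attached to unit interval orders. They then proposed the following.

\begin{conjecture}[\cite{PSW}]\label{conj}
Inequality \eqref{eq:psw} holds for every totally nonnegative matrix $A$ when $I=[h]$.
\end{conjecture}

In this paper we prove Conjecture \ref{conj} in a stronger form. Only the minors of orders one and two have to be nonnegative, in which case we say that $A$ is $\mathrm{TN}_2$. Moreover the inequality can be graded by the number of inversions. Let $\per_q$ be the $q$-permanent, and write $P\le_q Q$ if the polynomial $Q-P$ in $q$ has nonnegative coefficients. Throughout, $0\le h\le n$ and
\[
L=[h],\qquad R=[n]\setminus[h].
\]

\begin{theorem}[see Theorem \ref{thm:oddeven}]\label{intro:1}
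For every $\mathrm{TN}_2$ matrix $A$,
\[
\per_q A_O\cdot\per_q A_E\le_q\per_q A_L\cdot\per_q A_R.
\]
In particular, Conjecture \ref{conj} holds.
\end{theorem}

The relevant property of $O$ is that it separates any two indices placed symmetrically about $h+\frac12$. This property is also necessary, so we obtain a complete list of the products of two complementary principal permanents that are bounded by $\per A_L\cdot\per A_R$.

\begin{theorem}[see Theorem \ref{thm:classification}]\label{intro:2}
Let $I\subseteq[n]$. The inequality
\[
\per A_I\cdot\per A_{\overline I}\le\per A_L\cdot\per A_R
\]
holds for all totally nonnegative $A$ if and only if, for each $1\le m\le\min(h,n-h)$, exactly one of $h+1-m$ and $h+m$ lies in $I$.
\end{theorem}

The proof compares the two sides term by term. Each side is a sum of monomials $\prod_p a_{p,w(p)}$ over a subgroup of the symmetric group. Drake, Gerrish and Skandera \cite{DGS1,DGS2} showed that on totally nonnegative matrices these monomials decrease along the Bruhat order. It therefore suffices to inject the subgroup on the left into $S_L\times S_R$ by a map that decreases the Bruhat order. The natural projection to $S_L\times S_R$ does decrease the order, but it is not injective: for $n=4$ and $h=2$ it sends both $1234$ and $3412$ to the identity.

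We instead build both subgroups by one recursion, in which the positions are inserted outwards from $h+\frac12$. Each insertion is recorded by a number, and the injection matches permutations having the same record. The construction works for any number of factors and for non-principal submatrices; see Theorem \ref{thm:injection}. That a coordinatewise comparison of inversion sequences implies a comparison in the Bruhat order is known; see \cite{BFT}. We need a two-sided version of this fact, and we prove it in Lemma \ref{lem:compare}.

One application is the following extension to more than two blocks.

\begin{corollary}[see Corollary \ref{cor:blocks}]
Let $r$ be a power of two. Let $D_1,\dots,D_r$ be the residue classes modulo $r$ in $[n]$, and let $C_1,\dots,C_r$ be any decomposition of $[n]$ into consecutive intervals. Then, for every $\mathrm{TN}_2$ matrix $A$,
\[
\prod_{c=1}^r\per_q A_{D_c}\le_q\prod_{c=1}^r\per_q A_{C_c}.
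\]
\end{corollary}

This paper is organized as follows. Section 2 fixes notation and recalls the relation between the Bruhat order and minors of order two. In Section 3 we define two-sided codes and construct the injection. In Section 4 we prove Theorems \ref{intro:1} and \ref{intro:2}, treat the case of equality, and give the applications.

\section{Preliminaries}

We first write products of $q$-permanents as sums over permutations, and then recall what is needed about the Bruhat order.

\subsection{Products of $q$-permanents}

Let $S_n$ be the symmetric group on $[n]$. An inversion of $w\in S_n$ is a pair $p<p'$ with $w(p)>w(p')$, and $\inv(w)$ is the number of inversions. For an $n\times n$ matrix $A=(a_{ij})$ put
\[
a^w=\prod_{p=1}^n a_{p,w(p)},\qquad \per_qA=\sum_{w\in S_n}q^{\inv(w)}a^w.
\]
Thus $\per_1A=\per A$. The empty matrix has $q$-permanent $1$. We write $A_{I,J}$ for the submatrix with rows $I$ and columns $J$, both taken in increasing order, so that $A_I=A_{I,I}$.

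\begin{definition}
A real matrix $A$ is $\mathrm{TN}_2$ if its entries are nonnegative and
\[
a_{ij}a_{kl}-a_{il}a_{kj}\ge0\qquad\text{whenever } i<k \text{ and } j<l.
\]
\end{definition}

Every totally nonnegative matrix is $\mathrm{TN}_2$, and so is every submatrix of a $\mathrm{TN}_2$ matrix.

Let $\bI=(I_1,\dots,I_r)$ and $\bJ=(J_1,\dots,J_r)$ be two decompositions of $[n]$ into disjoint, possibly empty, classes. We always assume that $|I_c|=|J_c|$ for all $c$. Define
\[
W(\bI,\bJ)=\{w\in S_n : w(I_c)=J_c\text{ for all }c\}.
\]
Let $\inv_\bI(w)$ be the number of inversions of $w$ whose two positions lie in the same class of $\bI$. Expanding each factor gives
\begin{equation}\label{eq:expand}
\prod_{c=1}^r\per_qA_{I_c,J_c}=\sum_{w\in W(\bI,\bJ)}q^{\inv_\bI(w)}a^w.
\end{equation}
When $\bI=\bJ=(L,R)$, the set $W(\bI,\bJ)$ is the subgroup $S_L\times S_R$, on which $\inv_\bI=\inv$.

\subsection{The Bruhat order}

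The Bruhat order on $S_n$ is generated by the relations $u<u'$ in which $u'$ is obtained from $u$ by exchanging two values $u(i)<u(k)$ with $i<k$. For $0\le i,j\le n$ put
\[
\rho_w(i,j)=\#\{p\le i : w(p)\le j\}.
\]
We use the following standard criterion.

\begin{theorem}[{\cite[Theorem 2.1.5]{BB}}]\label{thm:rank}
For $v,w\in S_n$, we have $v\le w$ if and only if $\rho_v(i,j)\ge\rho_w(i,j)$ for all $i,j$.
\end{theorem}

Let $X=(x_{ij})$ be an $n\times n$ matrix of indeterminates. Let $\mathcal C_n$ be the set of finite sums in which each term is either a monomial in the $x_{ij}$, or a monomial times a minor $x_{ij}x_{kl}-x_{il}x_{kj}$ with $i<k$ and $j<l$. Every element of $\mathcal C_n$ is nonnegative on $\mathrm{TN}_2$ matrices. The next lemma is the easy direction of the results in \cite{DGS1,DGS2}.

\begin{lemma}\label{lem:bruhat}
If $v\le w$, then $x^v-x^w\in\mathcal C_n$. Hence $a^v\ge a^w$ for every $\mathrm{TN}_2$ matrix $A$. The inequality is strict if $v\ne w$ and all entries and all minors of order two of $A$ are positive.
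\end{lemma}

\begin{proof}
Suppose that $u'$ is obtained from $u$ by exchanging $j=u(i)$ and $l=u(k)$, where $i<k$ and $j<l$. Then
\[
x^u-x^{u'}=(x_{ij}x_{kl}-x_{il}x_{kj})\prod_{p\ne i,k}x_{p,u(p)}.
\]
Sum these identities along a chain from $v$ to $w$.
\end{proof}

\section{Two-sided codes and the Bruhat injection}

In this section $h$ is fixed. We encode the elements of $W(\bI,\bJ)$ by integer vectors, and we show that these vectors control comparison in the Bruhat order with elements of $S_L\times S_R$.

\subsection{The two-sided code}

The \emph{depth} of a position $p\in[n]$ is
\[
\delta(p)=\begin{cases}h+1-p,& p\in L,\\ p-h,& p\in R.\end{cases}
\]
At most two positions have a given depth. For $m\ge1$ let
\[
K_m=\{p\in[n]:\delta(p)\le m\}=[n]\cap[h+1-m,\,h+m].
\]

\begin{definition}
The decomposition $\bI$ is \emph{$h$-balanced} if $|I_c\cap K_m|\le m$ for all $c$ and all $m\ge1$.
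\end{definition}

In particular, $\bI$ is $h$-balanced if no class contains two positions of the same depth.

Order the positions by increasing depth, placing the position in $L$ first when two depths agree. Denote this total order by $\preceq$. For $p\in I_c$ set
\[
N(p)=\{p'\in I_c : p'\preceq p\},\qquad \nu(p)=|N(p)|.
\]
Since $N(p)\subseteq I_c\cap K_{\delta(p)}$, we have
\begin{equation}\label{eq:side}
N(p)\subseteq[p,n]\quad\text{for }p\in L,\qquad N(p)\subseteq[1,p]\quad\text{for }p\in R,
\end{equation}
and
\begin{equation}\label{eq:size}
\nu(p)\le\delta(p)\quad\text{for all $p$, if $\bI$ is $h$-balanced.}
\end{equation}

\begin{definition}
The \emph{two-sided code} of $w\in W(\bI,\bJ)$ is the vector $k^\bI(w)=(k^\bI_p(w))_{p\in[n]}$ given by
\[
k^\bI_p(w)=\begin{cases}\#\{p'\in N(p): w(p')<w(p)\},& p\in L,\\[2pt]
\#\{p'\in N(p): w(p')>w(p)\},& p\in R.\end{cases}
\]
\end{definition}

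\begin{lemma}\label{lem:code}
The map $k^\bI$ is a bijection from $W(\bI,\bJ)$ onto $\prod_{p\in[n]}\{0,1,\dots,\nu(p)-1\}$, and
\[
\sum_{p\in[n]}k^\bI_p(w)=\inv_\bI(w).
\]
\end{lemma}

\begin{proof}
Given $w\in W(\bI,\bJ)$, list the positions in each class $I_c$ by increasing value of $w$. Since the image $w(I_c)=J_c$ is prescribed, this identifies $W(\bI,\bJ)$ with the set of $r$-tuples of arbitrary linear orderings of $I_1,\dots,I_r$.

Construct these lists by inserting the positions one at a time in the order $\preceq$. When $p$ is inserted, the list of its class consists of the $\nu(p)-1$ other elements of $N(p)$, so there are $\nu(p)$ available places. The number $k_p^\bI(w)$ specifies the place, counted from the beginning of the list if $p\in L$ and from the end if $p\in R$. This proves the first assertion.

Now let $p'\prec p$ lie in the same class. By \eqref{eq:side}, $p'>p$ if $p\in L$, and $p'<p$ if $p\in R$. In either case, $p'$ is counted by $k^\bI_p(w)$ exactly when the two positions form an inversion of $w$. Each pair of positions in a common class is considered exactly once in this way, which proves the second assertion.
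\end{proof}

For the decomposition $(L,R)$, the set $N(p)$ is $[p,h]$ or $[h+1,p]$, so that $\nu(p)=\delta(p)$. We write $k(v)$ for the code of $v\in S_L\times S_R$ with respect to $(L,R)$. Lemma \ref{lem:code} gives a bijection
\begin{equation}\label{eq:box}
k:S_L\times S_R\longrightarrow B:=\prod_{p\in[n]}\{0,1,\dots,\delta(p)-1\},\qquad \sum_pk_p(v)=\inv(v).
\end{equation}

\subsection{Comparison in the Bruhat order}

For an arbitrary $w\in S_n$ define
\[
\ell_p(w)=\begin{cases}\#\{p'>p: w(p')<w(p)\},& p\in L,\\[2pt]
\#\{p'<p: w(p')>w(p)\},& p\in R.\end{cases}
\]
By \eqref{eq:side},
\begin{equation}\label{eq:kl}
k_p^\bI(w)\le\ell_p(w)\qquad\text{for }w\in W(\bI,\bJ).
\end{equation}
An element of $S_L\times S_R$ has no inversion with one position in $L$ and the other in $R$. Hence
\begin{equation}\label{eq:kleq}
k_p(v)=\ell_p(v)\qquad\text{for }v\in S_L\times S_R.
\end{equation}

\begin{lemma}\label{lem:compare}
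Let $v,w\in S_n$. If $\ell_p(v)\le\ell_p(w)$ for all $p\in[n]$, then $v\le w$.
\end{lemma}

\begin{proof}
Fix $j$. By Theorem \ref{thm:rank}, it suffices to show that $\rho_v(i,j)\ge\rho_w(i,j)$ for all $i$.

For $0\le i\le h$ we use induction on $i$, the case $i=0$ being clear. Suppose that the inequality holds for $i-1$ but fails for $i$, where $i\in L$. Then
\[
\rho_v(i-1,j)=\rho_w(i-1,j)\qquad\text{and}\qquad w(i)\le j<v(i).
\]
Put $m=j-\rho_w(i-1,j)$. For each of $v$ and $w$, exactly $m$ of the positions $p\ge i$ carry a value at most $j$. For $v$, all of these positions lie after $i$ and carry values smaller than $v(i)$. Thus $\ell_i(v)\ge m$. For $w$, the position $i$ is one of them, and every position counted by $\ell_i(w)$ is another. Thus $\ell_i(w)\le m-1$, contrary to the hypothesis.

For $h\le i\le n$ we use
\[
\overline\rho_w(i,j)=\#\{p>i:w(p)>j\}=n-i-j+\rho_w(i,j),
\]
and we prove $\overline\rho_v(i,j)\ge\overline\rho_w(i,j)$ by descending induction on $i$. Both sides vanish for $i=n$. Suppose that the inequality holds for $i$ but fails for $i-1$, where $i\in R$. Then
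\[
\overline\rho_v(i,j)=\overline\rho_w(i,j)\qquad\text{and}\qquad v(i)\le j<w(i).
\]
Put $m=n-j-\overline\rho_w(i,j)$. For each of $v$ and $w$, exactly $m$ of the positions $p\le i$ carry a value greater than $j$. For $v$, all of them are counted by $\ell_i(v)$, so $\ell_i(v)\ge m$. For $w$, they include $i$ and all positions counted by $\ell_i(w)$, so $\ell_i(w)\le m-1$. This is again a contradiction.
\end{proof}

\subsection{The injection}

We can now match the two kinds of permutations through their codes.

\begin{theorem}\label{thm:injection}
Let $\bI$ be $h$-balanced, and let $\bJ$ be any decomposition with $|J_c|=|I_c|$ for all $c$. There is an injection $\Phi:W(\bI,\bJ)\to S_L\times S_R$ such that
\[
\Phi(w)\le w\qquad\text{and}\qquad\inv(\Phi(w))=\inv_\bI(w)
\]
for all $w\in W(\bI,\bJ)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:code} and \eqref{eq:size}, the map $k^\bI$ is injective and takes values in $B$. Using \eqref{eq:box}, define
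\[
\Phi=k^{-1}\circ k^\bI.
\]
Then $\Phi$ is injective. Both $\inv(\Phi(w))$ and $\inv_\bI(w)$ equal the sum of the entries of $k^\bI(w)$. Finally, \eqref{eq:kl} and \eqref{eq:kleq} give
\[
\ell_p(\Phi(w))=k_p(\Phi(w))=k^\bI_p(w)\le\ell_p(w)
\]
for every $p$. Lemma \ref{lem:compare} now shows that $\Phi(w)\le w$.
\end{proof}

\begin{example}
Take $n=6$, $h=3$ and $\bI=\bJ=(O,E)$. The order of insertion is $3,4,2,5,1,6$, and
\[
N(1)=\{1,3,5\},\quad N(2)=\{2,4\},\quad N(5)=\{3,5\},\quad N(6)=\{2,4,6\},
\]
while $N(3)=\{3\}$ and $N(4)=\{4\}$. The permutation $w=365412$ has code $(1,1,0,0,1,2)$, and $\Phi(w)=231654$. In this case $\nu(p)=\delta(p)$ for all $p$, so $\Phi$ is a bijection.
\end{example}

\section{Permanental inequalities}

\subsection{A proof of the conjecture}

We begin with the general inequality given by the injection.

\begin{theorem}\label{thm:general}
Let $\bI$ be $h$-balanced, and let $|J_c|=|I_c|$ for all $c$. Then every coefficient of the polynomial
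\[
\per_qX_L\cdot\per_qX_R-\prod_{c=1}^r\per_qX_{I_c,J_c}
\]
in $q$ belongs to $\mathcal C_n$. Consequently, for every $\mathrm{TN}_2$ matrix $A$,
\[
\prod_{c=1}^r\per_qA_{I_c,J_c}\le_q\per_qA_L\cdot\per_qA_R.
\]
\end{theorem}

\begin{proof}
Put $W=W(\bI,\bJ)$. By \eqref{eq:expand} and Theorem \ref{thm:injection}, the difference equals
\begin{equation}\label{eq:difference}
\sum_{w\in W}q^{\inv_\bI(w)}\bigl(x^{\Phi(w)}-x^w\bigr)+\sum_{v\in(S_L\times S_R)\setminus\Phi(W)}q^{\inv(v)}x^v.
\end{equation}
Each $x^{\Phi(w)}-x^w$ lies in $\mathcal C_n$ by Lemma \ref{lem:bruhat}, and each $x^v$ lies in $\mathcal C_n$ by definition.
\end{proof}

\begin{theorem}\label{thm:oddeven}
For every $0\le h\le n$ and every $\mathrm{TN}_2$ matrix $A$,
\[
\per_qA_O\cdot\per_qA_E\le_q\per_qA_L\cdot\per_qA_R.
\]
If $n\ge3$ and all entries and all minors of order two of $A$ are positive, then
\[
\per A_O\cdot\per A_E<\per A_L\cdot\per A_R.
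\]
\end{theorem}

\begin{proof}
Two distinct positions of the same depth have sum $2h+1$, so they have opposite parities. Hence $(O,E)$ is $h$-balanced, and Theorem \ref{thm:general} applies with $\bI=\bJ=(O,E)$.

For the second assertion, suppose that \eqref{eq:difference} vanishes at $q=1$ and $X=A$. The second sum must then be empty, and Lemma \ref{lem:bruhat} forces $\Phi(w)=w$ for all $w$. So $S_O\times S_E=S_L\times S_R$. This is impossible for $n\ge3$, since the orbit $O$ of the first group is not an interval.
\end{proof}

Setting $q=1$ in the first assertion proves Conjecture \ref{conj}.

\subsection{The classification}

We next show that, for two principal factors, the balance condition cannot be weakened.

\begin{theorem}\label{thm:classification}
For $I\subseteq[n]$ and $0\le h\le n$, the following are equivalent.
\begin{enumerate}
\item For each $1\le m\le\min(h,n-h)$, exactly one of $h+1-m$ and $h+m$ lies in $I$.
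\item There is an injection $\Phi:S_I\times S_{\overline I}\to S_L\times S_R$ with $\Phi(w)\le w$ for all $w$.
\item $\per_qA_I\cdot\per_qA_{\overline I}\le_q\per_qA_L\cdot\per_qA_R$ for every $\mathrm{TN}_2$ matrix $A$.
\item $\per A_I\cdot\per A_{\overline I}\le\per A_L\cdot\per A_R$ for every totally nonnegative matrix $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then neither $I$ nor $\overline I$ contains two positions of the same depth, so $(I,\overline I)$ is $h$-balanced. Theorems \ref{thm:injection} and \ref{thm:general} give (2) and (3). Lemma \ref{lem:bruhat} shows that (2) implies (4), and setting $q=1$ shows that (3) implies (4).

Suppose that (1) fails, and let $m$ be the least index at which it does. Then $K_m$ has $2m$ elements, of which $m+1$ lie in one of the sets $I,\overline I$ and $m-1$ lie in the other. Define $A$ by
\[
a_{ij}=\begin{cases}1,& i=j\text{ or }i,j\in K_m,\\ 0,&\text{otherwise.}\end{cases}
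\]
Since $K_m$ is an interval, $A$ is block diagonal, and each block consists of ones. Every minor of $A$ is zero or a product of minors of the blocks, so $A$ is totally nonnegative. However,
\[
\per A_I\cdot\per A_{\overline I}=(m+1)!\,(m-1)!>m!\,m!=\per A_L\cdot\per A_R.
\]
Thus (4) fails.
\end{proof}

Without the balance condition, the codes still give an inequality with an explicit constant.

\begin{proposition}\label{prop:constant}
Let $\bI$ and $\bJ$ be arbitrary decompositions with $|I_c|=|J_c|$ for all $c$. For every $\mathrm{TN}_2$ matrix $A$,
\[
\prod_{c=1}^r\per A_{I_c,J_c}\le\prod_{p\in[n]}\max\Bigl(1,\frac{\nu(p)}{\delta(p)}\Bigr)\cdot\per A_L\cdot\per A_R.
\]
The constant is optimal if $\nu(p)\ge\delta(p)$ for all $p$.
\end{proposition}

\begin{proof}
For $\kappa\in B$ let $F(\kappa)=a^v$, where $v\in S_L\times S_R$ has code $\kappa$. By \eqref{eq:kleq} and Lemmas \ref{lem:compare} and \ref{lem:bruhat}, the function $F$ is nonnegative and nonincreasing in each coordinate. Together with \eqref{eq:kl}, the same results show that $a^w\le F(\kappa)$ for $w\in W(\bI,\bJ)$, where $\kappa_p=\min(k_p^\bI(w),\delta(p)-1)$.

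A nonnegative nonincreasing function $f$ on $\{0,\dots,\delta-1\}$ satisfies
\[
\sum_{j=0}^{\nu-1}f(\min(j,\delta-1))\le\max\Bigl(1,\frac\nu\delta\Bigr)\sum_{j=0}^{\delta-1}f(j),
\]
because $f(\delta-1)$ is at most the average of $f$. Now sum over $w$ by means of Lemma \ref{lem:code}, and apply this bound to one coordinate at a time. This gives the inequality.

For the all-ones matrix, the left side is $\prod_p\nu(p)$ and $\per A_L\cdot\per A_R=\prod_p\delta(p)$. This proves the last assertion.
\end{proof}

\subsection{Applications}

The first application counts permutations in lower sets of the Bruhat order, such as lower intervals.

\begin{corollary}
Let $\bI$ be $h$-balanced, and let $\mathcal D\subseteq S_n$ be closed downwards in the Bruhat order. Then
\[
\sum_{w\in\mathcal D\cap W(\bI,\bJ)}q^{\inv_\bI(w)}\le_q\sum_{v\in\mathcal D\cap(S_L\times S_R)}q^{\inv(v)}.
\]
\end{corollary}

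\begin{proof}
The injection of Theorem \ref{thm:injection} maps $\mathcal D\cap W(\bI,\bJ)$ into $\mathcal D$ and preserves the exponent of $q$.
\end{proof}

The second application concerns symmetric functions. Let $H_d$ be the complete homogeneous symmetric function of degree $d$, with $H_d=0$ for $d<0$.

\begin{corollary}
Let $\lambda,\mu$ be partitions with at most $n$ parts, and let $A=(H_{\lambda_i-\mu_j-i+j})_{i,j\in[n]}$. If $\bI$ is $h$-balanced, then every coefficient of the polynomial
\[
\per_qA_L\cdot\per_qA_R-\prod_{c=1}^r\per_qA_{I_c,J_c}
\]
in $q$ is a nonnegative integer combination of Schur functions.
\end{corollary}

\begin{proof}
By the Jacobi--Trudi identity, each entry and each minor of order two of $A$ is zero or a skew Schur function. By the Littlewood--Richardson rule, products of skew Schur functions are nonnegative integer combinations of Schur functions; see \cite[Chapter 7]{St} for both facts. Hence every element of $\mathcal C_n$ evaluates at $A$ to such a combination, and Theorem \ref{thm:general} applies.
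\end{proof}

Finally, we iterate Theorem \ref{thm:oddeven}.

\begin{corollary}\label{cor:blocks}
Let $r$ be a power of two, and let $D_c=\{p\in[n]:p\equiv c\pmod r\}$ for $c\in[r]$. Let $C_1,\dots,C_r$ be consecutive, possibly empty, intervals that partition $[n]$. For every $\mathrm{TN}_2$ matrix $A$,
\[
\prod_{c=1}^r\per_qA_{D_c}\le_q\prod_{c=1}^r\per_qA_{C_c}.
\]
\end{corollary}

\begin{proof}
We use induction on $r$. The case $r=1$ is trivial, so let $r=2s$. Put $L=C_1\cup\dots\cup C_s$ and $R=C_{s+1}\cup\dots\cup C_r$. For $c\in[s]$, the set $U_c=D_c\cup D_{c+s}$ is a residue class modulo $s$, and its elements belong alternately to $D_c$ and $D_{c+s}$. Applying Theorem \ref{thm:oddeven} to $A_{U_c}$ gives
\[
\per_qA_{D_c}\cdot\per_qA_{D_{c+s}}\le_q\per_qA_{U_c\cap L}\cdot\per_qA_{U_c\cap R}.
\]
All these polynomials have nonnegative coefficients, so the inequalities can be multiplied over $c\in[s]$. Up to relabelling, the sets $U_c\cap L$ are the residue classes modulo $s$ of the index set of $A_L$, and the sets $U_c\cap R$ are those of $A_R$. The induction hypothesis for $A_L$ and $A_R$ completes the proof.
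\end{proof}

\subsection{Remarks on determinants and on more blocks}

By the criterion of \cite{FGJ,Sk}, the inequality
\[
\det A_L\cdot\det A_R\le\det A_I\cdot\det A_{\overline I}
\]
holds for all totally nonnegative $A$ exactly when
\[
\max(|K\cap I|,|K\cap\overline I|)\le\max(|K\cap L|,|K\cap R|)
\]
for every interval $K\subseteq[n]$. This is equivalent to condition (1) of Theorem \ref{thm:classification}. Indeed, the intervals $K_m$ force that condition. Conversely, under that condition an interval meeting both $L$ and $R$ has at most one position of each depth in each class, while the inequality is trivial for the other intervals. So, when one side is the product over $L$ and $R$, the permanental inequality holds precisely when the opposite determinantal inequality does.

As observed in \cite{PSW}, this correspondence does not extend to arbitrary index sets. For instance, let $A$ be the $4\times4$ matrix with $a_{14}=0$ and all other entries equal to $1$. It is totally nonnegative, and for $I=\{1,4\}$ the two sides of \eqref{eq:psw} are $4$ and $2$.

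The proof of Corollary \ref{cor:blocks} halves the number of classes at each step. We do not know whether the corollary holds for every $r$; the first case it leaves open is $r=3$.

\end{document}
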